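\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\theoremstyle{plain}\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}\newtheorem{Remark}[Theorem]{Remark}

\def\Br{\mathrm{Br}}
\def\Hom{\mathrm{Hom}}
\def\Ind{\mathrm{Ind}}
\def\Res{\mathrm{Res}}
\def\tr{\mathrm{tr}}
\def\kk{\mathbf{k}}
\def\CA{\mathcal{A}}
\def\CF{\mathcal{F}}
\def\CH{\mathcal{H}}
\def\CP{\mathcal{P}}
\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title{Polynomial bounds and sharp bounds for\\ Hochschild cohomology of block algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $B$ be a $p$-block of a finite group with defect $d$. We prove that
$\dim HH^n(B)\leq p^{(n+2)d}$ for all $n$, so that in each degree the
dimension is polynomially bounded in the order of a defect group. For
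$n\geq 8dp^d$ we obtain the best possible bound $p^d\binom{n+d-1}{n}$,
and determine the blocks attaining it. The latter bound holds in all
degrees for $p$-solvable groups and, granted a standard consequence of
Alperin's weight conjecture, for abelian defect groups. Its validity for
all blocks in any one degree would imply Brauer's $\kk(B)$-conjecture.
\end{abstract}

Let $k$ be an algebraically closed field of prime characteristic $p$, and
let $B$ be a block algebra of a finite group $G$ over $k$, with a defect
group $P$ of order $p^d$. The dimension of $HH^0(B)=Z(B)$ is the number
$\kk(B)$ of ordinary irreducible characters of $B$. Brauer and Feit
\cite{BrFe} proved that $\kk(B)\leq\frac14p^{2d}+1$, and Brauer's
{\it $\kk(B)$-conjecture} predicts that $\kk(B)\leq p^d$. Kessar and
Linckelmann \cite{KL1} showed that in every degree $n$ the dimension of
$HH^n(B)$ is bounded by a function of $n$ and $d$. Their function is
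recursively defined, and is at least $p^{d^3/12}$ when $n$ and $d$ are
positive. They went on to show in \cite{KL2} that only finitely many
Hilbert series occur for each defect. Both finiteness statements also
follow from Donovan's conjecture, a proof of which has been announced in
\cite{Don}. The theorem stated there has no explicit constants, and we
know of no general explicit bound better than that of \cite{KL1}.

This note is concerned with the size of the best bound. Denote by
$h(n,d)$ the coefficient of $t^n$ in $(1-t)^{-d}$, so that
$h(n,d)=\binom{n+d-1}{n}$ for $d\geq1$. If $P$ is elementary abelian, then
$HH^n(kP)$ has dimension $p^dh(n,d)$. The most one can hope for is
therefore
\begin{equation}\label{best}
\dim_k HH^n(B)\ \leq\ p^d\,h(n,d).
\end{equation}
We write $[i]=(p^i-1)/(p-1)$, and $\gauss{d}{j}$ for the Gaussian binomial
coefficient $[d][d-1]\cdots[d-j+1]/([1][2]\cdots[j])$.

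\begin{Theorem}\label{main}
Let $B$ be a block algebra of a finite group with defect $d\geq 1$, and
let $n\geq0$ be an integer.
\begin{enumerate}
\item[(i)] We have $\dim_k HH^n(B)\leq p^{(n+2)d}$.
\item[(ii)] We have
$\dim_k HH^n(B)\leq p^d\sum_{j=0}^d p^j\gauss{d}{j}\,h(n,d-j)$.
\item[(iii)] If $n\geq 8dp^d$, then (\ref{best}) holds, with equality if
and only if $B$ is nilpotent with elementary abelian defect groups.
\end{enumerate}
\end{Theorem}

Let $f(n,d)$ be the largest dimension of $HH^n(B)$ among all blocks of
defect $d$. By (i), for fixed $n$ the function $\log_pf(n,d)$ grows
linearly in $d$, where \cite{KL1} gave a cubic upper bound. By (ii),
$f(n,d)$ exceeds $p^dh(n,d)$ by a factor of at most
$4(d+1)p^{(d+1)^2/4}$, whatever the degree. By (iii), the value of
$f(n,d)$ is known exactly for all but finitely many $n$. Theorem
\ref{main} depends neither on the classification of finite simple groups
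nor on any recently announced result.

For some classes of blocks we can remove the restriction on $n$. For
abelian defect groups we use the following statement about the prime $p$.
\begin{enumerate}
\item[(A)] {\it Every $p$-block with abelian defect groups has the same
number of ordinary irreducible characters as its Brauer correspondent.}
\end{enumerate}
For $p=2$ this is a theorem: all the characters concerned have height
zero by \cite{KeMa}, and the Alperin--McKay conjecture holds by
\cite{Ruh}. For any $p$ it is a standard consequence of the blockwise
Alperin weight conjecture (see \cite{Alp}, \cite{KnRo}). A proof of that
conjecture has been announced in the preprint \cite{AWC}; we keep (A) as
an explicit hypothesis.

\begin{Theorem}\label{alldegrees}
Let $B$ be a block algebra of $kG$ with a defect group $P$ of order $p^d$.
\begin{enumerate}
\item[(i)] If $G$ is $p$-solvable, or if $P$ is normal in $G$, then
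(\ref{best}) holds for all $n\geq0$.
\item[(ii)] Assume (A). If $P$ is abelian of rank $r$ and $B'$ is the
Brauer correspondent of $B$, then for all $n\geq0$ we have
$$\dim_kHH^n(B)=\dim_kHH^n(B')\leq p^d\,h(n,r).$$
\end{enumerate}
\end{Theorem}

The equality in (ii) is predicted by Brou\'e's abelian defect group
conjecture.

\begin{Remark}\label{kB}
We do not prove (\ref{best}) for all blocks and all degrees. Even one
degree would settle the $\kk(B)$-conjecture. Indeed, suppose that
(\ref{best}) holds for all $p$-blocks and a fixed $n$. The algebra
$B^{\otimes m}\otimes kC_p$ is a block of $G^m\times C_p$ with defect
$md+1$, and by the K\"unneth formula its Hochschild cohomology in degree
$n$ has dimension at least $\kk(B)^m$. Thus
$\kk(B)^m\leq p^{md+1}h(n,md+1)$. Taking $m$-th roots and letting $m$ tend
to infinity gives $\kk(B)\leq p^d$.
\end{Remark}

As in \cite{KL1}, and in the earlier work of K\"ulshammer and Robinson
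\cite{KuRo}, we compare $HH^*(B)$ with the cohomology of local blocks. The
recursion in \cite{KL1} involves all subgroups of $P$ and lowers the
defect. The one behind Theorem \ref{main}\,(i) lowers the degree, and in
degree $n$ it involves only subgroups with at most $n$ generators. It comes
from the method of adjacent families in equivariant topology
\cite{tD}, applied to Bredon cohomology \cite{Bre}. The coefficients which
arise are the geometric fixed points of ordinary equivariant cohomology,
studied by Holler and I.~Kriz \cite{HoKr} and by S.~Kriz \cite{Kr}; we
prove the estimate that we need directly. Parts (ii) and (iii) come from a
closer look at the transfer decomposition in \cite[Proposition 7]{KL1}.

\medskip

All modules are finite-dimensional unless they are chain or cochain
modules, and $\dim$ and $\otimes$ are taken over $k$. For a $kG$-module
$M$ we write $M^G$ and $M_G$ for the invariants and coinvariants. We regard
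$B$ as a $kG$-module by conjugation. It is then a $p$-permutation module,
and $HH^*(B)\cong H^*(G;B)$.

Let $M$ be a $p$-permutation $kG$-module and $Q$ a $p$-subgroup of $G$.
The Brauer construction $M(Q)=M^Q/\sum_{R<Q}\tr_R^Q(M^R)$ is a
$p$-permutation module for $N_G(Q)/Q$. We can write
\begin{equation}\label{split}
\Res^G_Q(M)=M_0\oplus M_1,
\end{equation}
where $Q$ acts trivially on $M_0$ and $M_1$ is a direct sum of modules
$\Ind_R^Q(k)$ with $R<Q$. The kernel of $M^Q\to M(Q)$ is then $M_1^Q$. We
set
$$M[Q]=M(Q)_{C_G(Q)},$$
which is a module for $N_G(Q)/QC_G(Q)$.

We refer to \cite{AlBr} and \cite{Thev} for Brauer pairs. Fix a maximal
$B$-Brauer pair $(P,e_P)$. For each $Q\leq P$ there is a unique block
idempotent $e_Q$ of $kC_G(Q)$ with $(Q,e_Q)\leq(P,e_P)$, and every
$B$-Brauer pair is conjugate to one of the $(Q,e_Q)$. For any $p$-subgroup
$Q$ of $G$ we have
\begin{equation}\label{BQ}
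B(Q)\cong\bigoplus_e\ \Ind_{N_G(Q,e)}^{N_G(Q)}(kC_G(Q)e),
\end{equation}
where $(Q,e)$ runs over the $B$-Brauer pairs with first component $Q$, up
to conjugacy in $N_G(Q)$. Since $kC_G(Q)e$ is a symmetric algebra, its
$C_G(Q)$-coinvariants form the $kN_G(Q,e)$-module dual to $Z(kC_G(Q)e)$.
We use the Brauer--Feit theorem only in the form $\kk(B)\leq p^{2d}$.

We begin with three elementary estimates.

\begin{Lemma}\label{count}
Let $P$ be a group of order $p^d$.
\begin{enumerate}
\item[(i)] $P$ has at most $\gauss{d}{j}$ subgroups of index $p^j$.
\item[(ii)] $P$ has at most $\gauss{d}{r}$ subgroups whose minimal number
of generators is $r$.
\item[(iii)] $\dim H^n(P;k)\leq h(n,d)$. If $P$ is abelian of rank $r$,
then $\dim H^n(P;k)=h(n,r)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We may assume $d\geq1$. Let $Z$ be a central subgroup of order $p$. A
subgroup $Q$ of index $p^j$ either contains $Z$, or is one of at most
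$|Q|=p^{d-j}$ complements to $Z$ in $QZ$. Thus (i) follows by induction
from the identity
$\gauss{d}{j}=\gauss{d-1}{j}+p^{d-j}\gauss{d-1}{j-1}$.

There are at most $\prod_{i=0}^{r-1}(p^d-p^i)$ sequences of $r$ elements
of $P$ in which no term lies in the subgroup generated by its
predecessors. A subgroup with minimal number of generators $r$ is
generated by at least $\prod_{i=0}^{r-1}(p^r-p^i)$ of them. This gives
(ii).

The Lyndon--Hochschild--Serre spectral sequence for $Z$ gives
$\dim H^n(P;k)\leq\sum_{i\leq n}\dim H^i(P/Z;k)$, whence the inequality in
(iii). The equality follows from the K\"unneth formula.
\end{proof}

The next lemma is a variant of \cite[Lemma 9]{KL1}.

\begin{Lemma}\label{local}
Let $(Q,e)$ be a $B$-Brauer pair with $|Q|=p^s$. Set $C=C_G(Q)$, and let
$H$ be a group with $QC\leq H\leq N_G(Q,e)$. Then $kHe$ is a block of
defect at most $d$. If $H/C$ is a $p$-group, then the image $\bar B$ of
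$kHe$ in $k(H/Q)$ is a block of defect at most $d-s$, and for all $a\geq0$
we have
$$\dim H^a(H/Q;kCe)\leq|Z(Q)|\cdot\dim HH^a(\bar B).$$
\end{Lemma}

\begin{proof}
Since $Q$ is normal in $H$, the central idempotents of $kH$ lie in $kC$,
so $kHe$ is a block. A defect group $S$ of this block contains $Q$ and
satisfies $\Br_S(e)\neq0$. Hence $(Q,e)$ is contained in a Brauer pair with
first component $S$. This is a $B$-Brauer pair, so $|S|\leq p^d$.

Suppose that $H/C$ is a $p$-group. Then $\bar B$ is a block with defect
group $S/Q$, by \cite[Theorem 9.10]{Nav}. Set $Z=Z(Q)$. The $p$-group
$Z\rtimes(H/C)$ acts on $kZ$, so $kZ$ has a chain of $H$-stable ideals
with $|Z|$ one-dimensional factors, on each of which $Z$ and $H$ act
trivially. Now $kCe$ is free over $kZ$. Multiplying it by these ideals
gives a filtration by $k(H/Q)$-submodules with $|Z|$ factors, each
isomorphic to $k(C/Z)\bar e$, where $\bar e$ is the image of $e$. As
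$C/Z\cong QC/Q$ is normal in $H/Q$, the module $k(C/Z)\bar e$ is a direct
summand of $\bar B$. The inequality follows from the long exact sequences
in cohomology.
\end{proof}

We now recall what we need from equivariant topology; see \cite{Bre} and
\cite[Chapters I, II]{tD}. For a based $G$-CW complex $Y$ with reduced
cellular chain complex $\tilde C_*(Y)$ over $k$, and a $kG$-module $M$, set
$$\CH_G^*(Y;M)=H^*(\Hom_{kG}(\tilde C_*(Y),M)).$$
This is invariant under $G$-homotopy equivalences and takes cofibre
sequences to long exact sequences. A $G$-map is a $G$-homotopy equivalence
if it induces homotopy equivalences on the fixed points of all subgroups.
We have $\CH^*_G(Y;k)=\tilde H^*(Y/G;k)$, and for $H\leq G$ we have
$$\CH^*_G(Y;\Ind_H^G(k))\cong\CH^*_H(Y;k),\qquad
\CH^*_G(G_+\wedge_HY';M)\cong\CH^*_H(Y';M)$$
for any based $H$-CW complex $Y'$. Write $EG$ for a contractible free
$G$-CW complex. If $R$ is normal in $G$, then the chain complex of
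$E(G/R)$ is a free resolution of $k$ over $k(G/R)$, so there is a first
quadrant spectral sequence
\begin{equation}\label{ss}
H^a(G/R;\CH^b_R(Y;M))\ \Longrightarrow\ \CH_G^{a+b}(E(G/R)_+\wedge Y;M).
\end{equation}

A {\it family} is a set $\CF$ of subgroups closed under conjugation and
passage to subgroups. Its classifying space $E\CF$ is a $G$-CW complex
whose $H$-fixed points are contractible for $H\in\CF$ and empty otherwise.
It is unique up to $G$-homotopy equivalence, and any $G$-map from $E\CF$ to
itself is $G$-homotopic to the identity. The cofibre of $E\CF_+\to S^0$ is
denoted by $\tilde E\CF$, and we have
$\tilde E\CF\wedge\tilde E\CF'\simeq\tilde E(\CF\cup\CF')$. For a
non-trivial $p$-group $Q$, with $\CP$ the family of its proper subgroups,
we set
$$\Lambda^b(Q)=\CH^b_Q(\tilde E\CP;k)\cong\tilde H^{b-1}(E\CP/Q;k).$$
The point of the following lemma is that $\Lambda^b(Q)$ vanishes in low
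degrees if $Q$ needs many generators.

\begin{Lemma}\label{Lambda}
Let $Q$ be a $p$-group with minimal number of generators $r\geq1$, and set
$c_r=[1][2]\cdots[r]$. Then $\Lambda^b(Q)=0$ for $b\leq r$, and for
$m\geq r$ we have
$$\dim\Lambda^{m+1}(Q)\leq c_r\binom{m-1}{r-1}.$$
\end{Lemma}

\begin{proof}
Write $\preceq$ for coefficientwise inequality of power series, and set
$g_r=t^{r+1}/(1-t)^r$. We must show that the Hilbert series of
$\Lambda^*(Q)$ is $\preceq c_rg_r$. A subgroup of $Q$ is proper if and only
if its image in the Frattini quotient $V$ of $Q$ is proper. So a model of
$E\CP$ for $V$ is also one for $Q$, and we may replace $Q$ by the
elementary abelian group $V$ of rank $r$.

Let $\CA$ be a set of maximal subgroups of $V$ with trivial intersection.
Set $Y_\CA=\tilde E\CF$, where $\CF$ consists of all subgroups of the
members of $\CA$, and let $\pi_\CA$ be the Hilbert series of
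$\CH^*_V(Y_\CA;k)$. We prove by induction on $r$ and $|\CA|$ that
\begin{equation}\label{arr}
\pi_\CA\preceq(1+(|\CA|-r)c_{r-1})\,g_r,
\end{equation}
where $c_0=1$. As $|\CA|\leq[r]$, this implies $\pi_\CA\preceq c_rg_r$. The
lemma is the case where $\CA$ consists of all maximal subgroups.

If $|\CA|=r$, then $V$ is the direct product of the groups $V/H$ with
$H\in\CA$, and $Y_\CA/V$ is homotopy equivalent to the smash product of $r$
copies of the suspension of $BC_p$. Thus $\pi_\CA=t^{2r}/(1-t)^r$. This is
$\preceq g_r$, because the coefficients of $g_r$ are non-decreasing.

If $|\CA|>r$, then $r\geq2$, and there is $H\in\CA$ such that
$\CA'=\CA\setminus\{H\}$ still has trivial intersection. We have a cofibre
sequence
$$E(V/H)_+\wedge Y_{\CA'}\longrightarrow Y_{\CA'}\longrightarrow Y_\CA.$$
As an $H$-space, $Y_{\CA'}$ is the space $Y_{\CA''}$ attached to the set
$\CA''=\{H\cap H'\mid H'\in\CA'\}$ of maximal subgroups of $H$, which has
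trivial intersection. Since $V/H$ is cyclic, we have
$\dim H^a(V/H;U)\leq\dim U$ for every module $U$. By (\ref{ss}) and
induction, the Hilbert series of $\CH^*_V(E(V/H)_+\wedge Y_{\CA'};k)$ is
therefore $\preceq c_{r-1}g_{r-1}/(1-t)$. The long exact sequence gives
$$\pi_\CA\preceq\pi_{\CA'}+\frac{t}{1-t}\,c_{r-1}g_{r-1}
=\pi_{\CA'}+c_{r-1}g_r,$$
and (\ref{arr}) follows.
\end{proof}

In the next two propositions, $Q_0=1,Q_1,\ldots,Q_w$ are representatives of
the conjugacy classes of $p$-subgroups of $G$, listed by non-decreasing
order.

\begin{Proposition}\label{degree}
For each $i\geq1$ there is an action of $N_G(Q_i)/Q_iC_G(Q_i)$ on
$\Lambda^*(Q_i)$ such that for any $p$-permutation $kG$-module $M$ and any
$n\geq1$ we have
$$\dim H^n(G;M)\leq\sum_{i=1}^w\ \sum_{a+b=n+1}
\dim H^a(N_G(Q_i)/Q_i;\,M(Q_i)\otimes\Lambda^b(Q_i)).$$
\end{Proposition}

\begin{proof}
The conjugates of $Q_0,\ldots,Q_i$ form a family $\CF_i$. Using mapping
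cylinders, choose models $X_i=E\CF_i$ which form a chain of subcomplexes
$X_0\subseteq\cdots\subseteq X_w$. Since $X_0=EG$, we have
$\CH^n_G((X_0)_+;M)=H^n(G;M)$. The space $X_w$ is equivariantly
contractible for a Sylow $p$-subgroup of $G$, and restriction to this
subgroup is injective by the usual transfer argument. So
$\CH^n_G((X_w)_+;M)=0$ for $n\geq1$. It follows that $H^n(G;M)$ embeds in
$\CH^{n+1}_G(X_w/X_0;M)$, and hence
\begin{equation}\label{layers}
\dim H^n(G;M)\leq\sum_{i=1}^w\dim\CH^{n+1}_G(X_i/X_{i-1};M).
\end{equation}

Fix $i\geq1$, and set $Q=Q_i$, $N=N_G(Q)$ and $Y=X_i/X_{i-1}$. Then
$Y^H\simeq S^0$ if $H$ is conjugate to $Q$, and $Y^H$ is contractible
otherwise. We claim that the map
$$G_+\wedge_N(E(N/Q)_+\wedge Y)\longrightarrow Y$$
given by projection and the action of $G$ is a $G$-homotopy equivalence.
The $H$-fixed points of the left side form the wedge of the spaces
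$E(N/Q)^{H^g}_+\wedge Y^{H^g}$, taken over the cosets $gN$ with
$H^g\leq N$. Such a space is a point unless $H^g\leq Q$, and is
contractible if $H^g<Q$. There is exactly one coset with $H^g=Q$ if $H$ is
conjugate to $Q$, and none otherwise. So the map is an equivalence on all
fixed point spaces, proving the claim. By (\ref{ss}) we obtain a spectral
sequence
\begin{equation}\label{ss2}
H^a(N/Q;\CH^b_Q(Y;M))\ \Longrightarrow\ \CH^{a+b}_G(Y;M).
\end{equation}

As $Q$-spaces, $X_i$ is contractible and $X_{i-1}$ is a model of $E\CP$.
Thus
$$\CH^b_Q(Y;k)\cong\tilde H^{b-1}(X_{i-1}/Q;k)\cong\Lambda^b(Q).$$
The first isomorphism is $N$-equivariant, and we use the second to define
the action of $N/Q$ on $\Lambda^b(Q)$. An element of $C_G(Q)$ acts on
$X_{i-1}$ as a $Q$-map, which is $Q$-homotopic to the identity. Hence
$C_G(Q)$ acts trivially on $\Lambda^b(Q)$.

Finally, the inclusion $M^Q\subseteq M$ induces an $N$-equivariant map
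$$M^Q\otimes\CH^b_Q(Y;k)\longrightarrow\CH^b_Q(Y;M).$$
The space $Y$ is $R$-contractible for each $R<Q$, so in the notation of
(\ref{split}) we have $\CH^b_Q(Y;M_1)=0$. The displayed map is therefore
surjective, with kernel $M_1^Q\otimes\CH^b_Q(Y;k)$. This shows that
$\CH^b_Q(Y;M)\cong M(Q)\otimes\Lambda^b(Q)$ as $kN$-modules. The result
follows from (\ref{layers}) and (\ref{ss2}).
\end{proof}

The following is a form of \cite[Proposition 7]{KL1} for arbitrary
$p$-permutation modules.

\begin{Proposition}\label{transfer}
For any $p$-permutation $kG$-module $M$ and any $n\geq0$ we have
$$\dim H^n(G;M)\leq\sum_{i=0}^w\dim\,(H^n(Q_i;k)\otimes M[Q_i])_{N_G(Q_i)}.$$
\end{Proposition}

\begin{proof}
Set $I_{-1}=0$ and $I_i=\sum_{j\leq i}\tr_{Q_j}^G(H^n(Q_j;M))$. Then
$I_w=H^n(G;M)$, since $Q_w$ is a Sylow subgroup. Let $Q=Q_i$, and let $T$
be the quotient of $H^n(Q;M)$ by the sum of all transfers from proper
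subgroups of $Q$. The map $\tr_Q^G$ induces a surjection from $T_{N_G(Q)}$
onto $I_i/I_{i-1}$. In the notation of (\ref{split}), the summand
$H^n(Q;M_1)$ is spanned by transfers from proper subgroups. So the natural
map $H^n(Q;k)\otimes M^Q\to T$ is surjective and vanishes on
$H^n(Q;k)\otimes M_1^Q$. Hence $I_i/I_{i-1}$ is a quotient of
$(H^n(Q;k)\otimes M(Q))_{N_G(Q)}$. As $C_G(Q)$ acts trivially on
$H^n(Q;k)$, we may replace $M(Q)$ by $M[Q]$ in this expression.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) We prove the inequality for all blocks, including those of defect
zero, by induction on $n$. For $n=0$ it is the Brauer--Feit theorem. Let
$n\geq1$. By Proposition \ref{degree}, formula (\ref{BQ}) and Shapiro's
lemma,
$$\dim HH^n(B)\leq\sum_{(Q,e)}\ \sum_{a=0}^{n-1}
\dim H^a(N_G(Q,e)/Q;\,kC_G(Q)e\otimes\Lambda^{n+1-a}(Q)),$$
where $(Q,e)$ runs over representatives of the classes of $B$-Brauer pairs
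with $Q\neq1$. Here we have used that $\Lambda^0(Q)=\Lambda^1(Q)=0$.

Fix $(Q,e)$, and write $|Q|=p^s$. Let $H/C_G(Q)$ be a Sylow $p$-subgroup of
$N_G(Q,e)/C_G(Q)$. Restriction of cohomology to $H/Q$ is injective, and $H$
acts on $\Lambda^*(Q)$ through a $p$-group, hence with trivial composition
factors. By Lemma \ref{local} and induction, the term indexed by $(Q,e)$
and $a$ is at most
$$\dim\Lambda^{n+1-a}(Q)\cdot p^s\cdot p^{(a+2)(d-s)}
\ \leq\ \dim\Lambda^{n+1-a}(Q)\cdot p^{(a+2)d}\,p^{-(a+1)}.$$
The representatives $(Q,e)$ can be chosen of the form $(Q,e_Q)$ with
$Q\leq P$. For $r\leq d$ we have
$c_r\gauss{d}{r}=[d]\cdots[d-r+1]\leq(p^d-1)^r$. So Lemmas
\ref{count}\,(ii) and \ref{Lambda} give, for $m\geq1$,
$$\sum_{1\neq Q\leq P}\dim\Lambda^{m+1}(Q)
\leq\sum_{r=1}^m\binom{m-1}{r-1}(p^d-1)^r=(p^d-1)p^{(m-1)d}\leq p^{md}.$$
Taking $m=n-a$, we conclude that
$$\dim HH^n(B)\leq\sum_{a=0}^{n-1}p^{(n-a)d}\,p^{(a+2)d}\,p^{-(a+1)}
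\leq p^{(n+2)d}.$$

(ii) By Proposition \ref{transfer} and (\ref{BQ}), the dimension of
$HH^n(B)$ is at most the sum of the numbers
$$t(Q,e)=\dim\,(H^n(Q;k)\otimes Z(kC_G(Q)e)^*)_{N_G(Q,e)}$$
over representatives of the classes of all $B$-Brauer pairs. Suppose that
$|Q|=p^{d-j}$. Lemma \ref{local}, with $H=QC_G(Q)$ and $a=0$, together with
the Brauer--Feit theorem, gives
\begin{equation}\label{centre}
\dim Z(kC_G(Q)e)\leq|Z(Q)|\,p^{2j}\leq p^{d+j}.
\end{equation}
Thus $t(Q,e)\leq p^{d+j}h(n,d-j)$ by Lemma \ref{count}\,(iii), and (ii)
follows from Lemma \ref{count}\,(i).

(iii) Let $n\geq8dp^d$, and set $\beta=p^dh(n,d)$. For $m\geq1$ we have
$h(n,m-1)/h(n,m)=(m-1)/(n+m-1)$, and therefore
$h(n,d-j)\leq(d/n)^jh(n,d)$. Also
$\gauss{d}{j}\leq[d]^j\leq(2p^{d-1})^j$. By the estimates in the proof of
(ii), the non-maximal Brauer pairs contribute at most
$$\beta\sum_{j=1}^d\Big(\frac{2dp^d}{n}\Big)^j
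\leq\beta\sum_{j=1}^d4^{-j}<\frac{\beta}{3}.$$
Hence $\dim HH^n(B)<t(P,e_P)+\beta/3$.

Set $L=N_G(P,e_P)$. Multiplication by $e_P$ embeds $kZ(P)$ in
$Z(kC_G(P)e_P)$, and by (\ref{centre}) with $j=0$ this is an isomorphism of
$kL$-modules. So $t(P,e_P)\leq o\cdot\dim H^n(P;k)$, where $o$ is the
number of $L$-orbits on $Z(P)$.

If $P$ is non-abelian, then $o\leq p^{d-2}$ and $t(P,e_P)\leq\beta/4$. If
$P$ is abelian but not elementary abelian, then
$t(P,e_P)\leq p^dh(n,d-1)\leq\beta/16$. Suppose that $P$ is elementary
abelian and $L\neq C_G(P)$. Since $L/C_G(P)$ is a $p'$-group, $L$ induces
on $P$ an automorphism of prime order $\ell\neq p$. This automorphism has
at most $p^{d-1}$ fixed points, whence
$$o\leq p^{d-1}+\frac{p^d-p^{d-1}}{\ell}
=p^d\Big(1-\Big(1-\frac1p\Big)\Big(1-\frac1\ell\Big)\Big)
\leq\frac23\,p^d.$$
In all three cases $t(P,e_P)\leq2\beta/3$, so $\dim HH^n(B)<\beta$.

The remaining case is that $P$ is elementary abelian and $L=C_G(P)$. For
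abelian $P$, the condition $L=C_G(P)$ is equivalent to $B$ being nilpotent
\cite{BrPu}. Then $B$ is Morita equivalent to $kP$ by \cite{Puig}, and so
$\dim HH^n(B)=\beta$.
\end{proof}

For Theorem \ref{alldegrees} we need to know that the dimensions of the
cohomology groups of $M$ are determined by the modules $M[Q]$. This is
close in spirit to Symonds' description \cite{Sym} of the composition
factors of cohomology as a Mackey functor. We use the following results of
Brou\'e \cite{Bro}. If $X$ is an indecomposable $p$-permutation $kG$-module
with vertex $R$, then $X(Q)\neq0$ if and only if $Q$ is conjugate to a
subgroup of $R$. The module $X(R)$ is the Green correspondent of $X$, and
is indecomposable projective for $N_G(R)/R$. Moreover, the multiplicity of
$X$ as a summand of any $p$-permutation module $M$ equals that of $X(R)$ in
$M(R)$, and every indecomposable projective module for $N_G(R)/R$ is of the
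form $X(R)$.

\begin{Lemma}\label{marks}
Let $M$ and $M'$ be $p$-permutation $kG$-modules. Suppose that for every
$p$-subgroup $Q$ of $G$ the $kN_G(Q)$-modules $M[Q]$ and $M'[Q]$ have the
same Brauer character. Then $\dim H^n(G;M)=\dim H^n(G;M')$ for all
$n\geq0$.
\end{Lemma}

\begin{proof}
Call an indecomposable $p$-permutation module $X$ {\it visible} if
$X[Q]\neq0$ for some $Q$. By Proposition \ref{transfer}, all other
indecomposable $p$-permutation modules have zero cohomology. It therefore
suffices to show that each visible module has the same multiplicity in $M$
and in $M'$.

Let $X$ be visible, and let $Q$ be maximal with $X[Q]\neq0$. Set
$N=N_G(Q)$ and $C=C_G(Q)$. Choose an indecomposable summand $U$ of the
$kN$-module $X(Q)$ with $U_C\neq0$, and let $S$ be a vertex of $U$. Then
$Q\leq S$, and $U$ is a summand of $\Ind_{N_N(S)}^N(U(S))$. By adjunction,
the surjection $U\to U_C$ yields a non-zero $kN_N(S)$-homomorphism
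$U(S)\to U_C$. Since $C_G(S)\leq C\cap N_N(S)$, it follows that $U(S)$ has
non-zero $C_G(S)$-coinvariants. But $U(S)$ is a summand of
$X(Q)(S)\cong X(S)$. Thus $X[S]\neq0$, and so $S=Q$. This means that $U$ is
projective for $N/Q$. By Brou\'e's results, $Q$ is a vertex of $X$ and
$X(Q)=U$. Consequently $X[Q]=U_C$ is an indecomposable projective module
for $N/QC$. It has the same simple quotient as $U$, and hence determines
$X$.

Suppose that some visible module has different multiplicities in $M$ and
$M'$, and choose one whose vertex $Q$ has maximal order. Comparing $M[Q]$
with $M'[Q]$ gives a non-trivial linear relation between the Brauer
characters of the indecomposable projective modules for $N_G(Q)/QC_G(Q)$.
These characters are linearly independent, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{alldegrees}]
(i) In both cases $B$ is Morita equivalent to a twisted group algebra
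$k_\alpha H$, where $H$ is a $p$-solvable group with $O_{p'}(H)=1$ whose
Sylow $p$-subgroups are isomorphic to $P$; see \cite{Ku1} and \cite{Ku2},
respectively. Under conjugation, $k_\alpha H$ is a direct sum of modules
$\Ind_{C_H(x)}^H(\mu_x)$ with $\mu_x$ one-dimensional, where $x$ runs over
representatives of the conjugacy classes of $H$. Hence
$$HH^n(B)\cong\bigoplus_xH^n(C_H(x);\mu_x).$$
The summand indexed by $x$ embeds in $H^n(S_x;k)$, where $S_x$ is a Sylow
$p$-subgroup of $C_H(x)$. By Lemma \ref{count}\,(iii) it has dimension at
most $h(n,d)$, and at most $h(n,r)$ if $P$ is abelian of rank $r$. The
untwisted group algebra $kH$ is a single block, of defect $d$
\cite[Theorem 10.20]{Nav}. The $\kk(B)$-conjecture holds for $p$-solvable
groups, by Nagao's reduction \cite{Nag} and the solution of the
$k(GV)$-problem \cite{GMRS}. So $H$ has at most $p^d$ conjugacy classes.
This proves (i), and also the inequality in (ii).

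(ii) Set $L=N_G(P,e_P)$. The block $kLe_P$ is Morita equivalent to $B'$.
Regard it as a $kL$-module by conjugation, and set $M'=\Ind_L^G(kLe_P)$.
Then $H^n(G;M')\cong HH^n(B')$, so it suffices to verify the hypothesis of
Lemma \ref{marks} for $B$ and $M'$.

Since $P$ is abelian, $L$ controls the fusion of the pairs $(Q,e_Q)$; see
\cite{AlBr}. Thus the $G$-classes of $B$-Brauer pairs correspond to the
$L$-classes of subgroups $Q\leq P$, and $N_G(Q,e_Q)=N_L(Q)C_G(Q)$. Set
$$\Gamma_Q=N_G(Q,e_Q)/C_G(Q)\cong N_L(Q)/C_L(Q).$$
This is a $p'$-group. The Brauer construction of $kLe_P$ at a $p$-subgroup
$Q$ of $L$ is $kC_L(Q)e_P$ if $Q\leq P$, and is zero otherwise. Let $R$ be
a $p$-subgroup of $G$. By (\ref{BQ}) and Mackey's formula, $B[R]$ and
$M'[R]$ are both direct sums indexed by the $L$-classes of subgroups
$Q\leq P$ which are $G$-conjugate to $R$. After conjugating $R$ to $Q$, the
summands indexed by $Q$ are obtained by inducing the modules
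$$Z(kC_G(Q)e_Q)^*\qquad\text{and}\qquad Z(kC_L(Q)e_P)^*,$$
respectively, from $\Gamma_Q$ to $N_G(Q)/C_G(Q)$. It remains to show that
these two $k\Gamma_Q$-modules have the same Brauer character.

By lifting the centres to characteristic zero, we see that their Brauer
characters are the permutation characters of $\Gamma_Q$ on the sets
$\Omega$ and $\Omega'$ of ordinary irreducible characters of the blocks
$kC_G(Q)e_Q$ and $kC_L(Q)e_P$. We show by induction on $|\Delta|$ that
$|\Omega^\Delta|=|\Omega'^\Delta|$ for every cyclic subgroup $\Delta$ of
$\Gamma_Q$.

Let $K$ be the inverse image of $\Delta$ in $N_G(Q,e_Q)$. Then $K\cap L$ is
the inverse image of $\Delta$ in $N_L(Q)$. By Lemma \ref{local}, $kKe_Q$ is
a block of defect at most $d$, so it has $(P,e_P)$ as a maximal Brauer
pair. Its Brauer correspondent is Morita equivalent to $k(K\cap L)e_P$.
Hence (A) gives $\kk(kKe_Q)=\kk(k(K\cap L)e_P)$. Since $\Delta$ is cyclic,
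each $\chi\in\Omega$ extends to its inertia group in $K$, and Clifford
theory gives
$$\kk(kKe_Q)=\frac1{|\Delta|}\sum_{\chi\in\Omega}|\Delta_\chi|^2
=\frac1{|\Delta|}\sum_{\gamma,\delta\in\Delta}
|\Omega^{\langle\gamma,\delta\rangle}|.$$
The same formula holds for $k(K\cap L)e_P$ and $\Omega'$. By induction, the
terms with $\langle\gamma,\delta\rangle\neq\Delta$ agree in the two
formulae. At least one pair $(\gamma,\delta)$ generates $\Delta$, so
$|\Omega^\Delta|=|\Omega'^\Delta|$. This completes the proof.
\end{proof}

\begin{Remark}
By \cite{BKL}, the sum of the dimensions of $\mathrm{Ext}^1_B(S,S)$, taken
over the isomorphism classes of simple $B$-modules $S$, is at most
$\dim HH^1(B)$. Theorem \ref{main}\,(i) thus shows that the quiver of $B$
has at most $|P|^3$ loops. In view of Remark \ref{kB}, it is natural to ask
whether $\dim HH^n(B)\leq\kk(B)\,h(n,d)$ for all blocks and all $n$, which
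would make (\ref{best}) equivalent to the $\kk(B)$-conjecture. We have not
been able to decide this, nor whether $\dim HH^n(B)\leq|P|^c\,h(n,d)$ for
some absolute constant $c$.
\end{Remark}

\end{document}
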